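\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\algo}[2]{\begin{center}\fbox{\begin{minipage}{0.92\textwidth}\small
\textbf{#1}\begin{enumerate}\itemsep0pt #2\end{enumerate}\end{minipage}}\end{center}}

\title{Finding Optimal Flows in Matrix Multiplication Time,\\ and in Nearly Linear Time for Few Outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
The corrections that make a one-way quantum computation deterministic are described by a \emph{gflow}, or more generally a \emph{Pauli flow}, of the underlying graph. Mhalla and Perdrix \cite{MP} showed how to find a gflow of minimal depth in $O(n^4)$ operations on a graph with $n$ vertices. The best general bound known today is $O(n^3)$ \cite{MB,BGMR}, and fast matrix multiplication has lowered it only for graphs with as many inputs as outputs. We give a Las Vegas algorithm that finds a gflow or a Pauli flow of minimal depth, or reports that there is none, in expected time $O(n^\omega)$ for any numbers of inputs and outputs. Here $O(n^\omega)$ is the cost of a matrix product, and the problem is at least as hard as such a product. We also give a deterministic $O(n^{5/2+\varepsilon})$-algorithm.

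Graphs with few outputs can be handled faster still. For gflow with $k$ outputs, our Las Vegas bound is $O(n^2(k^{\omega-2}+\log n))$. A Monte Carlo algorithm solves the problem of \cite{MP} in $O((m+nk)\log n+nk^2)$ operations, where $m$ is the number of edges, and extends to all three measurement planes. For polylogarithmic $k$, an optimal gflow is thus found in nearly linear time.
\end{abstract}

\section{Introduction}

In a one-way quantum computation \cite{RB}, the qubits of a graph state are measured one by one, and the random outcome of each measurement is compensated on qubits that are still unmeasured. A flow specifies these compensations and an order of measurement compatible with them. Its depth is the number of rounds of measurements. The causal flow of \cite{DK} was generalized in \cite{BKMP} to gflow and to Pauli flow.

Mhalla and Perdrix \cite{MP} found a gflow of minimal depth in $O(n^4)$ operations, for measurements in the $XY$ plane, by building its layers backwards from the outputs. Their method was extended to three planes in \cite{BMFLW} and to Pauli flow in \cite{Sim}. Mitosek and Backens \cite{MB} brought the cost of all these problems down to $O(n^3)$. When inputs and outputs are equally many, their algorithm consists of an inversion, a product and an acyclicity test, so it can use fast matrix multiplication. Otherwise it remains cubic \cite[Appendix G]{MB2}. The recent algorithm of Backens, Gasse, Mitosek and Raussendorf \cite{BGMR}, which also chooses the measurement planes, is cubic too.

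The obstacle in the general case is adaptivity. Finding a flow is a Gaussian elimination in which the next column becomes known only when the previous ones have been eliminated, so the work cannot be cut into blocks in advance. We show that, after a random mixing of the rows, a window of $O(\log n)$ rows suffices to make every decision. All other rows can then be updated in blocks. This gives expected time $O(n^\omega)$ for every open graph (Theorem \ref{thm:lv}). A different argument gives deterministic time $O(n^{5/2+\varepsilon})$ (Theorem \ref{thm:det}).

A graph obtained from a circuit usually has far fewer outputs than vertices, because outputs count wires while vertices count gates. The gflow algorithms above work on matrices of size about $n\times n$ even then. We give an algorithm whose cost is nearly linear in the size of the graph when the outputs are few (Theorem \ref{thm:sparse}). This is an improvement also when inputs and outputs are equally many. To our knowledge, a bound of this kind was available only for causal flow \cite{MP}.

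All our algorithms return flows of minimal depth (Section \ref{sec:opt}).

\section{Definitions}\label{sec:def}

\begin{definition}[Open graph]
A (labelled) open graph $(G,I,O,\lambda)$ consists of a simple undirected graph $G=(V,E)$, sets $I,O\subseteq V$ of inputs and outputs, and a map $\lambda:V\setminus O\to\{XY,X,Y,XZ,YZ,Z\}$. Vertices labelled $XY$, $X$ or $Y$ are \emph{$X$-like}. The other non-outputs are \emph{$Z$-like}, and may not be inputs.
\end{definition}

Let $n=|V|$ and $m=|E|$. Given $K\subseteq V\setminus I$, let $x\in\F^V$ be its indicator vector, and let $z_v$ be the parity of the number of neighbours of $v$ in $K$. The following table defines when $K$ \emph{corrects} and when it \emph{spares} a non-output $v$.
\begin{center}\small
\begin{tabular}{c|cc}
$\lambda(v)$ & $K$ corrects $v$ & $K$ spares $v$\\\hline
$XY$ & $(x_v,z_v)=(0,1)$ & $x_v=z_v=0$\\
$XZ$ & $(x_v,z_v)=(1,1)$ & $x_v=z_v=0$\\
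$YZ$ & $(x_v,z_v)=(1,0)$ & $x_v=z_v=0$\\
$X$ & $z_v=1$ & $z_v=0$\\
$Y$ & $x_v+z_v=1$ & $x_v+z_v=0$\\
$Z$ & $x_v=1$ & $x_v=0$
\end{tabular}
\end{center}

\begin{definition}[Flow]
A flow $(g,\prec)$ consists of a map $g$ from $V\setminus O$ to subsets of $V\setminus I$ and a strict partial order $\prec$ on $V\setminus O$ such that, for every non-output $u$:\\
\indent 1. $g(u)$ corrects $u$;\\
\indent 2. $g(u)$ spares every non-output $v\ne u$ for which $u\prec v$ does not hold.
\end{definition}

This is the Pauli flow of \cite{BKMP}. It is a gflow when all labels are $XY$, $XZ$ or $YZ$. When all labels are $XY$ it is the gflow of \cite{MP}, with the outputs placed after all other vertices.

\begin{definition}[Layers]
The layers of a flow are $V_0^\prec=O$ and, for $j\geq1$, the set $V_j^\prec$ of maximal elements of $V\setminus\bigcup_{i<j}V_i^\prec$. Its depth is the number of nonempty layers with $j\ge1$. A flow is \emph{optimal} if $\bigcup_{i\le j}V_i^{\prec}\supseteq\bigcup_{i\le j}V_i^{\prec'}$ for every flow $(g',\prec')$ and every $j$.
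\end{definition}

An optimal flow has minimal depth, and is maximally delayed in the sense of \cite{MP}.

Let $O\subseteq S\subseteq V$ and $u\notin S$. A \emph{corrector of $u$ from $S$} is a subset of $V\setminus I$ that corrects $u$ and spares every vertex outside $S\cup\{u\}$. It remains a corrector when other vertices are added to $S$. Algorithm 1 is the backward construction of \cite{MP,BMFLW,Sim}.

\algo{Algorithm 1: Layer construction}{
\item Set $S:=O$ and $j:=1$.
\item Let $L$ be the set of vertices $u\notin S$ that have a corrector from $S$. For each of them, let $g(u)$ be such a corrector and set $l(u):=j$.
\item If $L=\emptyset$, stop. Return $(g,l)$ if $S=V$, and ``no flow'' otherwise.
\item \emph{Absorb} the vertices of $L$: add them to $S$ one at a time, in the order of their numbers. Increase $j$ and go to step 2.}

The order is encoded by $l$, with $u\prec v$ iff $l(u)>l(v)$. Section \ref{sec:opt} recalls why the answer is correct and optimal. Our algorithms are implementations of Algorithm 1. We call the successive values of $S$ its \emph{states}. They depend only on the input, and not on the correctors chosen.

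We now express step 2 in linear algebra over $\F$, in the spirit of \cite{MP,Sim,MB}. We write $M[A,B]$ for a submatrix and $x|_A$ for the restriction of a vector. Let $\Gamma$ be the adjacency matrix of $G$, with a $1$ put on the diagonal at the vertices labelled $Y$ or $XZ$. Let $\gamma_v$ be its column $v$, and $e_v$ the unit vector at $v$. These $2n$ vectors are the columns of $T=[\,\mathrm{Id}\mid\Gamma\,]$. Define
\begin{align*}
R(S)&=\{v\notin S:\lambda(v)\neq Z\},\\
C(S)&=\big(S\cup\lambda^{-1}(\{X,Y\})\big)\setminus I,\\
U(S)&=\mathrm{span}\big(\{\gamma_v:v\in C(S)\}\cup\{e_v:v\notin R(S)\}\big).
\end{align*}
Let $W(S)$ be the column space of $\Gamma[R(S),C(S)]$, so that $x\in U(S)$ iff $x|_{R(S)}\in W(S)$. With each non-output $u$ we associate
\[
a_u=\begin{cases}e_u&\text{if $u$ is $X$-like,}\\ \gamma_u&\text{if $u$ is $Z$-like,}\end{cases}
\qquad
b_u=\begin{cases}\gamma_u&\text{if $\lambda(u)=XY$ and $u\notin I$,}\\ e_u&\text{if $\lambda(u)\in\{XZ,YZ\}$,}\\ 0&\text{otherwise.}\end{cases}
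\]
Finally, let $k=\max(1,|C(O)|)$. For gflow, $|C(O)|=|O\setminus I|$ is at most the number of outputs. For Pauli flow it also counts the non-inputs labelled $X$ or $Y$.

\begin{lemma}\label{lem:corr}
The correctors of $u$ from $S$ are the sets $K$ (if $u$ is $X$-like) or $K\cup\{u\}$ (if $u$ is $Z$-like) such that $K\subseteq C(S)$ and $\sum_{v\in K}\gamma_v$ agrees with $a_u$ on $R(S)$. In particular, $u$ has a corrector from $S$ iff $a_u\in U(S)$.
\end{lemma}
\begin{proof}
Consider a subset of $V\setminus I$ with indicator vector $x$. The entry $(\Gamma x)_v$ is $x_v+z_v$ if $\lambda(v)\in\{Y,XZ\}$, and $z_v$ otherwise. For $v\notin S$, the table therefore says that the set
\begin{itemize}\itemsep0pt
\item spares $v$ iff ($x_v=0$ or $v\in C(S)$) and ($(\Gamma x)_v=0$ or $v\notin R(S)$);
\item corrects an $X$-like $v$ iff ($x_v=0$ or $v\in C(S)$) and $(\Gamma x)_v=1$;
\item corrects a $Z$-like $v$ iff $x_v=1$ and ($(\Gamma x)_v=0$ or $v\notin R(S)$).
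\end{itemize}
Thus a corrector of an $X$-like $u$ is a subset of $C(S)$ with $\Gamma x=e_u$ on $R(S)$. A corrector of a $Z$-like $u$ consists of $u$ and a subset of $C(S)$, with $\Gamma x=0$ on $R(S)$.
\end{proof}

\begin{lemma}\label{lem:rank}
If $u$ has a corrector from $S$, then $U(S\cup\{u\})=U(S)+\mathrm{span}(b_u)$. Moreover, $\dim W(S)\le k$ in every state.
\end{lemma}
\begin{proof}
The space $U(S\cup\{u\})$ is spanned by $U(S)$, by $e_u$ and, if $u\notin I$, by $\gamma_u$. One of the vectors $e_u,\gamma_u$ is $a_u$, which lies in $U(S)$. For the labels $X$, $Y$ and $Z$, the other one is already a generator of $U(S)$ whenever it is needed. For the remaining labels it is $b_u$ whenever it is needed. This proves the equality.

We have $\dim W(S)=\dim U(S)-(n-|R(S)|)$. An absorption raises $\dim U(S)$ by at most one, and only if $b_u\ne0$. In that case $u$ leaves $R(S)$. So $\dim W(S)$ never increases, and it starts at no more than $|C(O)|$.
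\end{proof}

For graphs that have a gflow, a bound of this type is due to Kuyanov and Kissinger \cite[Lemma 3.1]{KK}, who derive a rank decomposition from a gflow already found. Here it serves to find the flow, and it holds whether or not a flow exists.

We count operations of a random access machine with words of $O(\log n)$ bits. The graph is given by adjacency lists. Throughout, $\omega\in(2,3]$ is any constant such that two $n\times n$ matrices over $\F$ can be multiplied in $O(n^\omega)$ operations. An $s\times s$ matrix can then be inverted in $O(s^\omega)$ operations, and a row basis of an $n\times s$ matrix can be found in $O(ns^{\omega-1})$ operations \cite{BH,IMH}.

For numerical values we use two results of \cite{ABZ}, which extends \cite{OAI} to every field. Any $\omega>9/4$ is admissible, and an $n\times\lceil\sqrt n\rceil$ matrix can be multiplied by a $\lceil\sqrt n\rceil\times n$ matrix in $O(n^{2+\varepsilon})$ operations for every $\varepsilon>0$.

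\section{Subcubic flow algorithms}\label{sec:dense}

By Lemmas \ref{lem:corr} and \ref{lem:rank}, Algorithm 1 adds columns of the fixed matrix $T$ to a spanning set, and repeatedly asks which other columns lie in the span. Updating a reduced copy of $T$ after each addition costs $O(n^3)$ in total. We give two ways of postponing most of these updates.

\begin{theorem}\label{thm:lv}
There is a Las Vegas algorithm that finds an optimal flow of any open graph, or reports that it has no flow, in expected time
\[O\big(n^2(k^{\omega-2}+\log n)\big),\]
and in particular in expected time $O(n^\omega)$.
\end{theorem}

The main ingredient is an elimination in which the columns are chosen on-line, but the rows come into play in a fixed order. Its schedule of block updates is the lazy form of the Bunch--Hopcroft algorithm \cite{BH}, as used in \cite{MS}. We add a window of $h$ rows that are always up to date.

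\begin{lemma}\label{lem:window}
Let $A$ be an $(r+h)\times N$ matrix with $r,h\geq1$, and let $A_t$ consist of its first $t+h$ rows. Suppose that at most $r$ columns $c_1,c_2,\dots$ are \emph{inserted} on-line, each $c_{t+1}$ lying outside the span of $c_1,\dots,c_t$ in $A_t$. One can report, for $t=0$ and after each insertion, all the columns of $A_t$ that lie in the span of $c_1,\dots,c_t$, in total time $O(Nr^{\omega-1}+Nrh)$.
\end{lemma}
\begin{proof}
Initially the \emph{window} holds the first $h$ rows of $A$, and the other rows are called $y_1,\dots,y_r$. After $t$ insertions we also have pivot rows $\pi_1,\dots,\pi_t$, and the following properties hold.
\begin{enumerate}\itemsep0pt
\item[(i)] The pivot rows and the window span the row space of $A_t$.
\item[(ii)] $\pi_i$ is $1$ at $c_i$ and $0$ at $c_1,\dots,c_{i-1}$. The window rows are $0$ at $c_1,\dots,c_t$.
\item[(iii)] Each $y_i$ with $i>t$ differs from its initial value by a sum of pivot rows. If $t<r$, then $y_{t+1}$ is $0$ at $c_1,\dots,c_t$.
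\end{enumerate}
Linear relations between columns depend only on the row space. By (ii), the columns $c_1,\dots,c_t$ form an invertible block on the pivot rows and a zero block on the window. Hence a column of $A_t$ is in their span iff it is zero on the window. This is checked for all columns in $O(Nh)$ operations.

To insert $c_t$, choose a window row that is $1$ at $c_t$. Call it $\pi_t$ and replace it in the window by $y_t$. Then add $\pi_t$ to every window row that is $1$ at $c_t$. This takes $O(Nh)$ operations and restores (i) and (ii).

Next, let $s$ be the largest power of two dividing $t$. Let $\Pi$ consist of the rows $\pi_{t-s+1},\dots,\pi_t$, let $D=\{c_{t-s+1},\dots,c_t\}$, and let $F$ consist of the rows $y_{t+1},\dots,y_{\min(t+s,r)}$. The matrix $\Pi[\cdot,D]$ is unitriangular. Perform
\[F:=F+F[\cdot,D]\;\Pi[\cdot,D]^{-1}\;\Pi .\]
This makes $F$ zero on $D$. It leaves the columns $c_1,\dots,c_{t-s}$ unchanged, since $\Pi$ is zero there.

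The row $y_i$ takes part in the update at time $t$ iff $t\le i-1<t+s$. These times are the nonzero numbers obtained from $i-1$ by clearing any number of its lowest binary digits. The corresponding intervals $\{t-s+1,\dots,t\}$ partition $\{1,\dots,i-1\}$ and occur from left to right. So $y_i$ is zero at $c_1,\dots,c_{i-1}$ after time $i-1$, which gives (iii).

An update of size $s\le N$ costs $O(Ns^{\omega-1})$, and there are at most $r/s$ of them. As $\omega>2$, the sum of $Nrs^{\omega-2}$ over the powers of two $s\le r$ is $O(Nr^{\omega-1})$.
\end{proof}

Algorithm 2 applies the lemma to random combinations of the rows of $T$. Such compression is a standard tool in rank computations, see for instance \cite{CKL}. The run is divided into phases of $k$ absorptions, so that $r=2k$ suffices.

To \emph{offer} a column means to insert it unless it is reported to lie in the current span. A \emph{claim} is a report of membership on which the algorithm acts, either by discarding an offered column or by putting a vertex into $L$. We take $h=\lceil\log_2(24n^2)\rceil$.

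\algo{Algorithm 2: Flow in matrix multiplication time}{
\item Draw a uniformly random $(2k+h)\times n$ matrix $H$. Start Algorithm 1 and set $B:=C(O)$.
\item Begin a phase. Set $R^*:=R(S)$ and $A:=H[\cdot,R^*]\,T[R^*,\cdot]$. Start the procedure of Lemma \ref{lem:window} on a copy of $A$, and offer $\gamma_v$ for each $v\in B$ in turn.
\item Continue Algorithm 1 until it stops or has absorbed $k$ more vertices. Put a vertex $u\notin S$ into $L$ when the column $a_u$ is reported to be in the span. When $u$ is absorbed and $b_u\neq0$, offer $b_u$.
\item Check each claim of the phase in the matrix $T[R^*,\cdot]$. If one is false, go back to step 1. Otherwise read the correctors off the linear relations found.
\item Unless Algorithm 1 has stopped, let $B$ be the set of $v$ such that $\gamma_v$ was inserted in this phase, and go to step 2.}

\begin{proof}[Proof of Theorem \ref{thm:lv}]
\emph{Correctness.} Suppose that a phase begins in a true state $S^*$, that $B\subseteq C(S^*)$, and that the columns of $\Gamma[R^*,B]$ span $W(S^*)$. This holds for the first phase.

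A linear relation in $T[R^*,\cdot]$ also holds in every $A_t$. Hence reports of non-membership are always true, and the inserted columns are independent in $T[R^*,\cdot]$. By Lemma \ref{lem:rank}, step 2 inserts at most $k$ columns. Step 3 inserts at most $k$ more, as Lemma \ref{lem:window} requires.

If all claims of the phase are true, then every report used is true of $T[R^*,\cdot]$. By Lemma \ref{lem:rank} and induction, the inserted columns then span the restriction of $U(S)$ to $R^*$ in each state $S$ of the phase. Since $U(S)$ contains $e_v$ for every $v\notin R^*$, the test made on $a_u$ is exactly the test $a_u\in U(S)$. So the phase follows Algorithm 1.

In state $S$, each inserted column is either some $\gamma_v$ with $v\in C(S)$, or some $e_v$ with $v\in S$. The latter vanish on $R(S)$. Therefore the $\gamma_v$ that occur in the expansion of $a_u$ give a corrector by Lemma \ref{lem:corr}. For the same reason, the set $B$ of step 5 satisfies the hypothesis for the next phase. Any answer returned is thus correct.

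\emph{Probability of success.} Consider the ideal run, in which all reports are computed exactly in $T[R^*,\cdot]$. It does not depend on $H$. It has at most $2n/k$ phases, each with at most $2k+1$ values of $t$. As there are $2n$ columns, it involves at most $12n^2$ questions of membership.

Take a question whose answer is negative, about a column $c$ after $t$ insertions. The $2^t$ vectors of $c+\mathrm{span}(c_1,\dots,c_t)$ are all nonzero on $R^*$. The first $t+h$ rows of $H[\cdot,R^*]$ send each of them to zero with probability $2^{-t-h}$. So $A_t$ gives the wrong answer with probability at most $2^{-h}$. With probability at least $1/2$ no question is answered wrongly, and the actual run coincides with the ideal one. The expected number of attempts is at most two.

\emph{Cost of an attempt.} Between phases, $R^*$ loses a set $\Delta$ of at most $k$ vertices, and $A$ changes by $H[\cdot,\Delta]\,T[\Delta,\cdot]$. Cut into $k\times k$ blocks, this product costs $O(nk^{\omega-1}+nkh)$. The first matrix $A$ is a sum of at most $\lceil n/k\rceil$ such products. Lemma \ref{lem:window} also costs $O(nk^{\omega-1}+nkh)$ per phase.

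To check $q$ claims, find a row basis of the matrix of inserted columns and invert the resulting square block. One product gives the only possible coefficients of each claimed column. A second product tests them on all of $R^*$. A claim is true iff this test succeeds and the coefficients involve only columns inserted before the claim. The cost is $O(n(q+k)k^{\omega-2})$.

A phase makes at most $3k$ offers, and each vertex enters $L$ at most once, so an attempt makes $O(n)$ claims. Summing over the phases gives $O(n^2k^{\omega-2}+n^2h)$.
\end{proof}

This improves the $O(n^3)$ bound of \cite{MB}. It also improves the $O(n^\omega)$ bound for $|I|=|O|$ whenever $k=o(n)$.

The flows of \cite{MB} are \emph{focused}. In our notation, this means that the indicator vector $x$ of $g(u)$ has $x_v=0$ for $Z$-like $v\ne u$ and $(\Gamma x)_v=0$ for $X$-like $v\neq u$. Algorithm 2 returns such a flow in expected time $O(n^\omega)$ if it is run with $n$ in place of $k$. Indeed, all expansions then hold on $R(O)$, no inserted $\gamma_v$ has a $Z$-like $v$, and no inserted $e_v$ has an $X$-like $v$.

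Without randomness we obtain a larger exponent, which is still below three.

\begin{theorem}\label{thm:det}
For every $\varepsilon>0$, there is a deterministic algorithm that finds an optimal flow of any open graph, or reports that it has no flow, in $O(n^{5/2+\varepsilon})$ operations.
\end{theorem}
\begin{proof}
We use a single phase, with $R^*=R(O)$ and exact reports. Start with $M=T[R^*,\cdot]$. To insert a column $c$, let $p$ be the position of the first nonzero entry of $M[\cdot,c]$, and set
\[M:=M+M[\cdot,c]\,M[p,\cdot].\]
This applies to every column the linear map $x\mapsto x+x_pM[\cdot,c]$, whose kernel is spanned by $M[\cdot,c]$. By induction, a column of $M$ is zero iff the same column of $T[R^*,\cdot]$ lies in the span of the inserted ones. There are at most $n$ insertions.

An initial run of zeros in a column is never destroyed. If the run contains position $p$, the column does not change. Otherwise the run ends before $p$, and the vector added is zero there.

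Keep in each column a pointer to its first nonzero entry. After each insertion, advance every pointer until it meets a $1$ or leaves the matrix. This identifies the zero columns. Since pointers only move forward, $O(n^2)$ entries are read in the whole run, including the row and column needed for each insertion.

As in dynamic matrix algorithms \cite{San}, store $M$ as an explicit matrix plus at most $s$ pending terms of rank one. Reading an entry costs $O(s)$. After every $s$ insertions, add the pending terms to the explicit matrix by one $n\times s$ by $s\times n$ product. With $s=\lceil\sqrt n\rceil$, the readings cost $O(n^{5/2})$ and the products cost $O(n^{5/2+\varepsilon})$.

At the end, expand the $a_u$ in the inserted columns, in $O(n^\omega)$ operations with $\omega<5/2$. These columns are independent, so the expansion of $a_u$ uses only those inserted before $u$ entered $L$. It gives a corrector as in the previous proof.
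\end{proof}

The gain does not depend on the recent bounds of \cite{ABZ}. Taking $s\approx n^{0.5275}$ and the rectangular products of \cite{ADV} gives $O(n^{2.528})$. Taking $s\approx n^{1/(4-\omega)}$ and square products alone gives $O(n^{2+1/(4-\omega)})$.

\section{A nearly linear algorithm for few outputs}\label{sec:sparse}

A causal flow of a graph with $k$ outputs can be found in $O(kn+m)$ operations \cite{MP}. We show that gflow admits a comparable bound, without fast matrix multiplication. Let $n_Z$ be the number of $Z$-like vertices. It is zero in the setting of \cite{MP}.

\begin{theorem}\label{thm:sparse}
For every constant $c$, there is a Monte Carlo algorithm that finds an optimal flow, or reports that there is no flow, with error probability at most $n^{-c}$ and in expected time
\[O\big((m+nk)\log n+nk^2+n_Z\,k^2(k+\log n)\log n\big).\]
If $n_Z=0$, there is also a deterministic algorithm running in time $O((n+m)k^3\log n)$. The flows returned satisfy $|g(u)|\le k+1$ for all $u$.
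\end{theorem}

The algorithm represents $W(S)$ by an invertible block of size at most $k\times k$, and never writes out a vector of $W(S)$.

Arrange $V$ in a uniformly random order, which has no effect on the order of absorption. The \emph{lead} of a nonzero vector is the first vertex, in this order, at which it is nonzero. Write $R$ and $W$ for the current $R(S)$ and $W(S)$. We maintain:
\begin{itemize}\itemsep0pt
\item a set $B\subseteq C(S)$ such that the columns of $\Gamma[R,B]$ are a basis of $W$;
\item the set $P$ of leads of the nonzero vectors of $W$;
\item the matrix $J=\Gamma[P,B]^{-1}$.
\end{itemize}
The inverse exists because $|P|=\dim W$ and no nonzero vector of $W$ vanishes on $P$.

For $p\in P$, the vector $w_p=\Gamma[R,B]\,J[\cdot,p]$ is the element of $W$ that is $1$ at $p$ and $0$ on the rest of $P$. Its lead is therefore $p$. The \emph{residual} of a column $x$ of $T$ is
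\[\rho(x)=x|_R+\Gamma[R,B]\,J\,x|_P .\]
It vanishes on $P$, and it is zero iff $x\in U(S)$.

Both $w_p$ and $\rho(x)$ are sums of at most $k+1$ columns of $T$, restricted to $R$. A \emph{query} returns the lead of such a sum, or reports that it is zero. In the next two lemmas we assume that queries are answered exactly.

By Lemma \ref{lem:rank}, absorbing $u$ amounts to deleting row $u$ if $u\in R$, and then adding the column $\gamma_u$ if $u$ is a non-input labelled $XY$.

\begin{lemma}\label{lem:update}
When a column is added or a row is deleted, $(B,P,J)$ can be updated with one query, $O(k)$ readings of entries of $\Gamma$, and $O(k^2)$ other operations. At most one vertex enters $P$, and a vertex leaves $P$ only by leaving $R$.
\end{lemma}
\begin{proof}
To add $\gamma_v$, query $\rho(\gamma_v)$. If it is zero, nothing changes. Otherwise its lead $q$ is not in $P$, and we add $v$ to $B$ and $q$ to $P$.

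Deleting a row $u\notin P$ changes no lead, so $(B,P,J)$ is unchanged. Suppose $u\in P$. The vectors $w_p$ with $p\ne u$ keep their leads. Query what remains of $w_u$ after the deletion. If it is nonzero, its lead $q$ is not in $P$, and $q$ replaces $u$ in $P$. If it is zero, the dimension drops by one. We then remove $u$ from $P$, and remove from $B$ a vertex $v$ with $J[v,u]=1$. The remaining block is invertible by the cofactor formula.

In each case the block $\Gamma[P,B]$ gains a row and a column, has a row replaced, or loses a row and a column, and it stays invertible. The Schur complement and Sherman--Morrison formulas update its inverse in $O(k^2)$ operations.
\end{proof}

An $X$-like vertex $u\notin S$ has a corrector iff $u\in P$ and $w_u=e_u|_R$. So there are at most $k$ candidates to test per layer. In contrast, any $Z$-like vertex may have become correctable, and we cannot afford to test them all.

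To \emph{examine} a $Z$-like vertex $u$, query $\rho(a_u)$. If it is zero, mark $u$ as \emph{ready}, with the corrector given by the coefficients $J\,a_u|_P$. Otherwise let $u$ \emph{watch} the lead of $\rho(a_u)$, which belongs to $R\setminus P$.

\algo{Algorithm 3: Flow with few outputs}{
\item Set $S:=O$. Build $(B,P,J)$ by adding the columns $\gamma_v$ for $v\in C(O)$. Examine every $Z$-like vertex.
\item Let $L$ consist of the ready vertices outside $S$, and of the $X$-like $p\in P$ with $w_p=e_p|_R$. The corrector of such a $p$ is the support of $J[\cdot,p]$. Label $L$ as the next layer, or stop as in Algorithm 1 if it is empty.
\item Absorb the vertices of $L$ one at a time, updating $(B,P,J)$. After each absorption, examine again the vertices whose watched vertex has left $R\setminus P$. Then go to step 2.}

The random order keeps the number of examinations small. The proof is a backwards analysis, as in Seidel's algorithm for linear programming \cite{Sei}.

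\begin{lemma}\label{lem:watch}
In every state $S$, once the examinations are done, a $Z$-like vertex $u$ is ready iff $a_u\in U(S)$. The expected number of examinations of $u$ is at most $1+(k+1)(1+\ln n)$.
\end{lemma}
\begin{proof}
A ready vertex satisfies $a_u\in U(S)$, because $U(S)$ only grows. Suppose that $u$ is watching $q$, so that $q\in R\setminus P$. Let $x$ be the residual found at its last examination, extended by zeros to $V$. Then $a_u+x\in U(S)$, and $x|_R$ still has lead $q$. Since $q\notin P$, we have $x|_R\notin W$, and hence $a_u\notin U(S)$. This proves the first statement, and shows that Algorithm 3 goes through the states of Algorithm 1.

Let $U_0\subseteq\dots\subseteq U_f$ be the spaces $U(S)$ in these states. They do not depend on the random order. For $Q\subseteq V$, let $\tau(Q)$ be the least $t$ such that $a_u$ agrees on $Q$ with a vector of $U_t$, or $f+1$ if there is none. Let $Q_i$ consist of the first $i$ vertices of the random order.

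Suppose that $u$ starts watching the $i$th vertex $q$ in state $t$. Its residual vanishes before $q$, so $\tau(Q_{i-1})\le t$. If also $\tau(Q_i)\le t$, some vector of $W$ would agree with the residual on $Q_i\cap R$. Its lead would be $q\notin P$, which is impossible. Hence
\begin{equation}\label{eq:jump}
\tau(Q_{i-1})<\tau(Q_i).
\end{equation}
By Lemma \ref{lem:update}, a vertex that leaves $R\setminus P$ never returns, so $u$ watches it at most once. The number of examinations is thus at most one more than the number of indices satisfying (\ref{eq:jump}).

Condition on the set $Q_i=Q$. If $\tau(Q)=0$, then (\ref{eq:jump}) fails. Otherwise consider the state $t=\tau(Q)-1$. The requirement that a vector of $W$ agree with $a_u$ on $Q\cap R$ is an inconsistent linear system in at most $k$ unknowns. A row basis of its augmented matrix is an inconsistent subsystem of at most $k+1$ equations. Fix one such subsystem, depending only on $Q$.

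If the $i$th vertex does not index one of these equations, then $\tau(Q_{i-1})>t$ and (\ref{eq:jump}) fails. The $i$th vertex is uniform in $Q$, so (\ref{eq:jump}) has probability at most $(k+1)/i$. Summing over $i$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
With exact queries, Algorithm 3 implements Algorithm 1. Each corrector is contained in $B\cup\{u\}$, so it has at most $k+1$ elements. It remains to implement the queries. We use trees of random sums, like the linear independence oracles of Storjohann and Yang \cite{SY}.

Fix a balanced binary tree whose leaves are the vertices in the random order, so that each node is an interval. Give each vertex $q$ an independent uniform string $\varphi(q)\in\F^{h}$. For each column of $T$, store the part of the tree formed by the paths from the root to its nonzero entries. At each stored node, keep the sum of $\varphi(q)$ over the nonzero entries $q$ of the column that lie both in the interval and in $R$.

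These trees are built in $O((n+m)\log n)$ operations, and an entry of $\Gamma$ is read in $O(\log n)$. Deleting row $u$ changes one path in each of at most $\deg(u)+2$ trees. All deletions together cost $O((n+m)\log n)$.

To test whether a sum of $O(k)$ columns vanishes on an interval, add their strings at that node, counting absent nodes as zero. The result is zero if the sum vanishes there, and is uniformly distributed otherwise. A query tests the root and then descends in all the trees at once, going left whenever the test at the left child is nonzero. It costs $O(k\log n)$. The tests $w_p=e_p|_R$ use only the roots, and cost $O(k^2)$ per layer.

An update or an examination therefore costs $O(k^2+k\log n)$. Each vertex keeps the list of its watchers. There are $O(n)$ updates and layers, and $O(n_Zk\log n)$ examinations in expectation. This gives the stated time for the run with exact queries.

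For every order of $V$, that run is independent of $\varphi$. It examines each vertex at most $n+1$ times, so it makes $O(n^2\log n)$ tests and $O(n^4)$ operations. We may assume $c\ge4$. With $h=(c+3)\log_2n+O(1)$, all these tests are correct with probability at least $1-n^{-c}$, and the actual run is then the exact one. We abort if an update is impossible or if the $O(n^4)$ bound is exceeded. Erroneous runs then contribute $O(1)$ to the expected time.

\emph{The deterministic algorithm.} If $n_Z=0$ there are no examinations, and any order of $V$ will do. Let $B'$ be $B$ together with the vertex whose column is being added, if there is one. Keep the columns of $B'$ in an $n\times(k+1)$ table. Each column is written and erased at most once, in time proportional to its number of nonzero entries.

Use a single tree. At each node, store at most $k+1$ vertices of $R$ from its interval whose rows span all the rows of $\Gamma[R,B']$ in that interval. A node is recomputed from its children in $O(k^3)$ operations. A new column affects only the ancestors of its nonzero entries, and a deleted row affects only its own ancestors. Removing a column leaves every spanning set valid. Maintenance thus costs $O((n+m)k^3\log n)$ in total.

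A sum of columns of $\Gamma[R,B']$ vanishes on an interval iff it vanishes on the stored vertices, which is tested in $O(k^2)$ operations. A query takes $O(\log n)$ such tests. So does the test $w_p=e_p|_R$, since $O(\log n)$ intervals partition $V\setminus\{p\}$. All the tests cost $O(nk^3\log n)$.
\end{proof}

For instance, take $XY$ measurements, $m=O(n)$ and $\sqrt n$ outputs, which are the proportions of a square grid. An optimal gflow is found in $O(n^2)$ operations. With a bounded number of outputs, the cost is $O((n+m)\log n)$ for any choice of measurement planes.

\section{Depth Optimality}\label{sec:opt}

We now check that the flows of Algorithm 1, and hence those of its implementations, are optimal. This fact goes back to \cite{MP}, and to \cite{BMFLW,Sim} for the other labels. We include a direct proof for the definitions used here.

\begin{theorem}\label{thm:opt}
Algorithm 1 returns a flow iff the open graph has one, and the flow returned is optimal.
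\end{theorem}
\begin{proof}
Let $S_j$ consist of $O$ and the vertices that receive a label $l(u)\le j$. Suppose that the algorithm ends with $S=V$. The set $g(u)$ corrects $u$ and spares all other vertices outside $S_{l(u)-1}$. These are exactly the non-outputs $v\ne u$ for which $u\prec v$ does not hold. So $(g,\prec)$ is a flow, and the union of its layers up to $j$ is $S_j$.

Let $(g',\prec')$ be any flow. We show by induction that $\bigcup_{i\le j}V_i^{\prec'}\subseteq S_j$. Both sides are $O$ for $j=0$. Let $u\in V_{j+1}^{\prec'}\setminus S_j$. Every $v$ with $u\prec'v$ lies in a layer of index at most $j$, and hence in $S_j$. So $g'(u)$ is a corrector of $u$ from $S_j$, and $u\in S_{j+1}$. It follows that the algorithm ends with $S=V$ and that its flow is optimal.
\end{proof}

The same argument allows the measurement planes to be chosen as well. This problem is solved in $O(n^3)$ operations in \cite{BGMR}.

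\begin{corollary}
Suppose that each non-output comes with a set of permitted planes among $XY$, $XZ$ and $YZ$. Within the bounds of Theorems \ref{thm:lv} and \ref{thm:det}, one can decide whether some permitted labelling has a gflow. If so, one can find such a labelling and a gflow whose depth is minimal over all permitted labellings.
\end{corollary}
\begin{proof}
Take $\Gamma$ with zero diagonal. The space $U(S)$ is spanned by the $e_v$ with $v\in S$ and the $\gamma_v$ with $v\in S\setminus I$, whatever the planes are. The planes $XY$, $YZ$ and $XZ$ correspond to $a_u=e_u$, $\gamma_u$ and $e_u+\gamma_u$, and only $XY$ is possible for an input.

Give $T$ these $3n$ columns and increase $h$ by one. Put $u$ into $L$ as soon as one of its permitted columns lies in $U(S)$. Label it with the first such plane, which fixes $b_u$. The proofs of Section \ref{sec:dense} are unchanged, and the induction of Theorem \ref{thm:opt} applies to a gflow of any permitted labelling.
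\end{proof}

The exponent $\omega$ in Theorem \ref{thm:lv} cannot be lowered without speeding up matrix multiplication. This follows from the link with matrix inversion observed in \cite{MB}. Given an invertible matrix $M$, take the bipartite graph with biadjacency matrix $M$, whose rows are inputs labelled $XY$ and whose columns are outputs. It has a gflow of depth one, and the correctors in any such gflow are the columns of $M^{-1}$. For
\[M=\begin{pmatrix}\mathrm{Id}&M_1&0\\0&\mathrm{Id}&M_2\\0&0&\mathrm{Id}\end{pmatrix},\]
the upper right block of $M^{-1}$ is $M_1M_2$. So an $O(n^\beta)$-algorithm for optimal gflow, with $\beta\ge2$, yields an $O(n^\beta)$-algorithm for matrix products over $\F$. For Las Vegas algorithms, the two problems therefore have the same exponent.

\section{Conclusion}

Finding an optimal gflow or Pauli flow costs no more than a matrix product, for any numbers of inputs and outputs. When the outputs are few, finding an optimal gflow costs little more than reading the graph. Two facts make this possible. The states of the backward construction are fixed by the input, so one random sketch serves for the whole run. Moreover, the rank across the cut between absorbed and remaining vertices never increases, so a $k\times k$ block describes each state.

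Two questions remain open. Our $O(n^\omega)$ bound uses randomness, and we do not know whether a deterministic algorithm can reach it. We also do not know whether Theorems \ref{thm:lv} and \ref{thm:sparse} can be merged into a single bound of $m+nk^{\omega-1}$, up to logarithmic factors.

\end{document}
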